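\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\OK}{{\mathcal O_K}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RG}{R\Gamma}
\newcommand{\et}{{\text{\rm\'et}}}
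\newcommand{\proet}{{\text{\rm pro\'et}}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\crys}{{\mathrm{crys}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\Ainf}{{A_{\mathrm{inf}}}}
\newcommand{\Minf}{{M_{\mathrm{inf}}}}
\newcommand{\Prism}{{\boldsymbol\Delta}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\BK}{BK}

\title{A short proof of the rational comparison theorems\\ for $d$-de Rham-proper stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubrak and Prikhodko proved that the algebraic and Raynaud generic fibers of a smooth $(d+1)$-de Rham-proper stack over $\OK$ have the same \'etale $\Qp$-cohomology up to degree $d$. They also showed that this cohomology is crystalline, and described its Breuil--Kisin module. We give a short proof of their theorem, with the same hypotheses and the same range of degrees. In place of logarithmic $p$-adic Hodge theory we use the proper case and $\A^1$-invariance. In place of condensed mathematics we use one complex of finite free modules, which computes all the relevant base changes of prismatic cohomology up to degree $d$.
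\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The two generic fibers of a Hodge-proper stack}
Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and put $C\coloneqq\widehat{\overline K}$. A smooth Artin stack $\X$ over $\OK$ has two geometric generic fibers: the algebraic one $\X_C$, and the Raynaud generic fiber $\widehat\X_C$ of its $p$-adic completion. Their cohomologies are related by a $G_K$-equivariant map
$$
\Upsilon_\X\colon \RG_\et(\X_C,\Qp)\longrightarrow \RG_\et(\widehat\X_C,\Qp),
$$
introduced in \cite{KP2}. For an affine scheme $U$ it is the pullback along $\widehat U_C\to U_C^\an\to U_C$. Prismatic cohomology describes the target of $\Upsilon_\X$, whereas the source is the one with a topological meaning. The two differ already for $\A^1$, so a finiteness condition is needed to compare them.

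\begin{defn}[\cite{KP1}]
We say that a smooth qcqs Artin stack $\X$ over $\OK$ is \emph{Hodge-proper} if all the $\OK$-modules $H^b(\X,\wedge^a\mathbb L_{\X/\OK})$ are finitely generated.
\end{defn}

An example is the quotient of a smooth proper scheme by a reductive group. Kubrak and Prikhodko conjectured the following in \cite{KP2} and proved it in \cite{KP3}.

\begin{thm}[Kubrak--Prikhodko]\label{thm:Hodge}
If $\X$ is Hodge-proper over $\OK$, then $\Upsilon_\X$ is an equivalence.
\end{thm}

\subsection{The general statement: $d$-de Rham-proper stacks}
The full result of \cite{KP3} asks for finiteness only in a range of degrees.

\begin{defn}[\cite{KP3}]
Let $d\ge0$. We say that a smooth qcqs Artin stack $\X$ over a Noetherian ring $R$ is \emph{$d$-de Rham-proper} if the $R$-modules $H^0_\dR(\X/R),\dots,H^d_\dR(\X/R)$ are finitely generated.
\end{defn}

\begin{thm}[Kubrak--Prikhodko]\label{thm:main}
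Suppose that $\X$ is $(d+1)$-de Rham-proper over $\OK$.
\begin{enumerate}[label=(\arabic*)]
\item The map $H^i_\et(\X_C,\Qp)\to H^i_\et(\widehat\X_C,\Qp)$ induced by $\Upsilon_\X$ is bijective for $i\le d$ and injective for $i=d+1$.
\item For $i\le d$ there is a $(\phi,G_K)$-equivariant isomorphism
$$
H^i_\et(\X_C,\Qp)\otimes_\Qp B_\crys\simeq H^i_\crys(\X_k/W(k))\otimes_{W(k)}B_\crys.
$$
The representation $H^i_\et(\X_C,\Qp)$ is crystalline, and its $D_\crys$ is $H^i_\crys(\X_k/W(k))[\frac1p]$.
\item If $i\le d$ and $H^i_\crys(\X_k/W(k))$ has no $p$-torsion, then $H^i_\et(\widehat\X_C,\Zp)$ is a lattice in this representation, and
$$
\BK\bigl(H^i_\et(\widehat\X_C,\Zp)\bigr)\simeq H^i_\Prism(\X/\fS).
$$
\end{enumerate}
\end{thm}

By the Hodge-to-de Rham spectral sequence \cite[Corollary 1.1.6]{KP1}, a Hodge-proper stack satisfies the hypothesis for every $d$. So Theorem \ref{thm:main} contains Theorem \ref{thm:Hodge}.

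The proof in \cite{KP3} has two heavy components. Injectivity is derived from the logarithmic comparison theorem of Diao--Lan--Liu--Zhu \cite{DLLZ}, made functorial by a colimit over normal crossings compactifications. The sharp range of degrees comes from a long study of the failure of exactness of completed tensor products. That study involves solid modules, the period ring $B_{\max}$, and a condensed Berthelot--Ogus isomorphism for stacks. The goal of this paper is to prove Theorem \ref{thm:main} without either component.

\begin{rem}[What is assumed]
From $p$-adic Hodge theory we quote Scholze's results on smooth affinoid and smooth proper rigid spaces (Theorem \ref{thm:Scholze}), the Bhatt--Scholze comparisons for smooth affine formal schemes (see Lemma \ref{lem:prismatic}), and the standard linear algebra of Breuil--Kisin modules (Theorem \ref{thm:BK}). All of these also underlie the original proof. We use no result of \cite{KP3}. From \cite{KP2} we take only the definitions of the cohomology theories and their descent property.
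\end{rem}

\subsection{Plan of the proof}
For part (1) we keep the outline of \cite{KP3}: prove injectivity by mapping to de Rham cohomology over $B_\dR$, and then count dimensions. The authors of \cite{KP3} credit this approach to injectivity to A.~Petrov.

In Section \ref{sec:injectivity} we take the pro-\'etale $\mathbb B_\dR$-cohomology of the analytification of an open variety, with no boundary added. This is functorial from the start. Termwise integration shows that it is $\A^1$-invariant, and a d\'evissage then reduces its comparison with \'etale and de Rham cohomology to the projective case. Closely related homotopy invariance statements are due to Le Bras \cite[Section 3]{LB} and Bosco \cite[Section 6]{Bos}. The d\'evissage is a standard one in motivic homotopy theory, and its geometric step comes from Morel and Voevodsky's proof of purity \cite[Section 3.2]{MV}. For an earlier motivic treatment of $p$-adic comparison maps see \cite{DN}. After this, injectivity amounts to extending a linear form.

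Section \ref{sec:model} consists of the lemma that handles all boundary degrees. Suppose that the reduction of a complete complex has finite-dimensional cohomology up to degree $d$. Then its minimal model is finite free up to degree $d$. The next term may be huge, but the differential into it is just a family of linear forms on a finite free module, and finitely many of them generate the rest. Discarding the others changes nothing in degrees $\le d$, even after base change. The result is a variant of the Grothendieck complex \cite[\S5]{Mum}; see \cite{Bro} for a different truncated variant on stacks. Minimal complexes of completed free modules are well known \cite[Section 1]{NT}.

In Section \ref{sec:prisms} we apply the lemma to prismatic cohomology, which can then be treated as in the proper case \cite{BMS}. The crystalline comparison is a single base change along a power of Frobenius $\phi^n\colon\Ainf\to A_\crys$. This is Dwork's trick, as used in \cite{BO} and \cite[Section 13]{BMS}. For proper formal schemes, a prismatic form of the trick appears in \cite{AY}, and a prismatic proof of the crystalline comparison in \cite{GR}. Section \ref{sec:proof} finishes the proof.

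\subsection{Notations and conventions}\label{ssec:conventions}
\begin{enumerate}[wide]
\item Put $W=W(k)$ and $K_0=W[\frac1p]$. Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E$ of degree $e$, and a system $\pi^\flat$ of $p$-power roots of $\pi$, with stabilizer $G_\infty\subset G_K$. We embed $\fS=W[[u]]$ into $\Ainf$ by the $W$-linear map $u\mapsto[\pi^\flat]$, so that $E$ generates $\ker\theta$. As usual, $\mu=[\varepsilon]-1$ and $B^+_\crys=A_\crys[\frac1p]$. Recall that $\Ainf\subset A_\crys\subset B_\crys\subset B_\dR$, that $\mu$ is a unit in $B_\crys$, and that $B_\crys^{G_K}=K_0$.

\item Derived categories $\mathcal D(R)$ are $\infty$-categories. For $N\in\mathcal D(R)$ and $f\in R$ we write $N/f$ for the cone of $f$ on $N$. The module $H^i(N)/f$ embeds into $H^i(N/f)$.

\item As in \cite{KP3}, Artin stacks may be higher stacks. Throughout, $\X$ is a smooth qcqs Artin stack over $\OK$, and $U_\bullet\to\X$ is a fixed smooth hypercover by smooth affine $\OK$-schemes \cite[Theorem 4.7]{Pri}. Each cohomology theory $F$ in Theorem \ref{thm:main} is coconnective and has smooth descent \cite{KP2}, so
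$$
F(\X)\simeq\Tot F(U_\bullet).
$$
The reader may take this as the definition. \'Etale $\Qp$-cohomology means $\Zp$-cohomology with $p$ inverted.

\item\label{conv:Tot} In any given degree, the totalization of uniformly bounded below complexes is computed by a finite limit. Hence it commutes with tensoring by a flat module, and in particular with localization.
\end{enumerate}

\section{$\mathbb B_\dR$-cohomology and injectivity of $\Upsilon$}\label{sec:injectivity}
In this section we prove that $\Upsilon_\X$ is injective in every degree in which de Rham cohomology is finitely generated.

\subsection{Affinoid and proper spaces}
\begin{construction}
For a smooth rigid space $Y$ over $K$ put
$$
\cB(Y)\coloneqq\RG_\proet(Y_C,\mathbb B_\dR),
$$
where $\mathbb B_\dR$ is the period sheaf of \cite{Sch}. The functor $\cB$ satisfies \'etale descent. The map of sheaves $\widehat{\mathbb Z}_p\to\mathbb B_\dR$ induces
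$$
\alpha\colon\RG_\et(Y_C,\Qp)\otimes_\Qp B_\dR\longrightarrow\cB(Y).
$$
For a $K$-Banach space $V$ put $V\cotimes B_\dR\coloneqq\bigl(\varprojlim_m V\cotimes_K B_\dR^+/t^m\bigr)[\frac1t]$. This is an additive functor with respect to bounded linear maps, and it takes $K$ to $B_\dR$.
\end{construction}

\begin{thm}[Scholze]\label{thm:Scholze}
Let $Y$ be a smooth rigid space over $K$.
\begin{enumerate}[label=(\arabic*)]
\item For affinoid $Y$ there is a natural $B_\dR$-linear equivalence $\Omega^\bullet(Y)\cotimes B_\dR\simeq\cB(Y)$. By descent it gives, for every $Y$, a natural map
$$
\beta\colon\RG_\dR(Y/K)\otimes_KB_\dR\longrightarrow\cB(Y).
$$
\item For proper $Y$ both $\alpha$ and $\beta$ are equivalences.
\end{enumerate}
\end{thm}

Part (1) is the Poincar\'e lemma \cite[Corollary 6.13]{Sch} combined with \cite[Proposition 6.16]{Sch}. For this formulation see \cite[Theorem 6.5]{Bos}, or \cite[Corollary 2.4.2, Lemma 3.3.2]{DLLZ} with empty boundary. The equivalence comes from maps of complexes of sheaves that commute with pullback, so it is natural in the $\infty$-categorical sense. Part (2) is \cite[Theorems 8.4 and 7.11]{Sch}.

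\begin{lem}\label{lem:A1}
For a separated smooth rigid space $Y$ over $K$, the pullback $\cB(Y)\to\cB(Y\times\A^{1,\an})$ is an equivalence.
\end{lem}
\begin{proof}
By descent we may assume that $Y$ is affinoid. Let $\mathbb D_m$ be the disc $|x|\le|p|^{-m}$, so that $\cB(Y\times\A^{1,\an})\simeq R\varprojlim_m\cB(Y\times\mathbb D_m)$. We have a decomposition
$$
\Omega^\bullet(Y\times\mathbb D_m)=\Omega^\bullet(Y)\oplus Q_m,
$$
where $Q_m$ is the kernel of the pullback along the zero section. By Theorem \ref{thm:Scholze}(1) we must show that $R\varprojlim_m(Q_m\cotimes B_\dR)=0$. For $\omega\in\Omega^\bullet(Y)$ set
$$
h(x^j\omega)=0,\qquad h(x^jdx\wedge\omega)=\frac{x^{j+1}}{j+1}\,\omega.
$$
The numbers $|p|^j/|j+1|$ are bounded, so these formulas define a bounded operator $h\colon Q_{m+1}\to Q_m$ of degree $-1$. The operator $dh+hd$ is the restriction map. Thus the transition maps of the tower $(Q_m\cotimes B_\dR)_m$ vanish on cohomology, and its derived limit is zero.
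\end{proof}

\subsection{From projective to open varieties}
Let $\mathrm{Sm}_K$ be the category of smooth quasi-projective $K$-schemes. For a functor $G\colon\mathrm{Sm}_K^{\mathrm{op}}\to\mathcal D(\mathbb Z)$ and a closed subscheme $Z\subset S$ put $G_Z(S)\coloneqq\fib(G(S)\to G(S\setminus Z))$. We say that $G$ satisfies \emph{excision} if $G_Z(S)\to G_{f^{-1}(Z)}(S')$ is an equivalence whenever $f\colon S'\to S$ is \'etale and is an isomorphism over $Z$. Excision follows from \'etale descent, and it includes the Zariski Mayer--Vietoris property. It is preserved by cones and by extension of scalars.

\begin{lem}\label{lem:devissage}
Suppose that $G$ satisfies excision, that $G(S)\to G(S\times\A^1)$ is an equivalence for all $S$, and that $G$ vanishes on smooth projective schemes. Then $G=0$.
\end{lem}
\begin{proof}
We show that $G(S)=0$ by induction on $n=\dim S$, for all such $G$ at once. If $n=0$, then $S$ is projective. Let $n>0$; we may assume that $S$ is connected. By Hironaka's theorem, $S$ is obtained from a smooth projective variety by removing smooth divisors one at a time. So it suffices to prove that $G_Z(S)=0$ for any smooth divisor $Z$ in any smooth $S$ of pure dimension $n$.

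Zariski locally near $Z$ there is an \'etale map $S\to\A^{n-1}\times\A^1$ for which $Z$ is the preimage of $\A^{n-1}\times0$. Such a chart restricts to every open subset, so by Mayer--Vietoris we may assume that it exists on all of $S$. Since $Z\to\A^{n-1}$ is \'etale, the diagonal $\Delta_Z$ is open in $Z\times_{\A^{n-1}}Z$. Consider the open subscheme
$$
S'\coloneqq(S\times_{\A^{n-1}}Z)\setminus\bigl((Z\times_{\A^{n-1}}Z)\setminus\Delta_Z\bigr)
$$
of $S\times_{\A^{n-1}}Z=S\times_{\A^n}(Z\times\A^1)$. The projections $S\leftarrow S'\to Z\times\A^1$ are \'etale, and the preimages of $Z$ and of $Z\times0$ both equal $\Delta_Z$. Excision gives
$$
G_Z(S)\simeq G_{\Delta_Z}(S')\simeq G_{Z\times0}(Z\times\mathbb P^1)=\fib\bigl(G(Z\times\mathbb P^1)\to G(Z\times(\mathbb P^1\setminus0))\bigr).
$$
The target of the last map is $G(Z\times\A^1)\simeq G(Z)$, which vanishes by induction. The source vanishes by induction applied to the functor $G(-\times\mathbb P^1)$, which satisfies the same hypotheses as $G$.
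\end{proof}

\begin{prop}\label{prop:open}
For every $S\in\mathrm{Sm}_K$, analytification followed by $\alpha$ or $\beta$ gives natural equivalences
$$
\RG_\et(S_C,\Qp)\otimes_\Qp B_\dR\xrightarrow{\ \sim\ }\cB(S^\an)\xleftarrow{\ \sim\ }\RG_\dR(S/K)\otimes_KB_\dR.
$$
\end{prop}
\begin{proof}
All three functors satisfy excision; for the middle one, note that analytification preserves \'etale covers and fiber products. The outer two are $\A^1$-invariant since $K$ has characteristic $0$, and the middle one is by Lemma \ref{lem:A1}. If $S$ is projective, analytification changes neither de Rham cohomology (GAGA) nor \'etale cohomology \cite[Theorem 3.7.2]{Hub}. In that case both maps are equivalences by Theorem \ref{thm:Scholze}(2). Now apply Lemma \ref{lem:devissage} to their cones.
\end{proof}

\subsection{Injectivity}
\begin{prop}\label{prop:injective}
For every $i$ one has $\dim_\Qp H^i_\et(\X_C,\Qp)=\dim_KH^i_\dR(\X/\OK)[\frac1p]$. If $H^i_\dR(\X/\OK)$ is finitely generated, then $H^i(\Upsilon_\X)$ is injective.
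\end{prop}
\begin{proof}
For a torsion-free $\OK$-module $F$ write $F\cotimes B_\dR\coloneqq F^\wedge_p[\frac1p]\cotimes B_\dR$. If $U$ is smooth and affine over $\OK$, Theorem \ref{thm:Scholze}(1) reads $\cB(\widehat U_K)\simeq\Omega^\bullet(U)\cotimes B_\dR$. Restriction along $\widehat U_K\to U_K^\an$ gives a commutative diagram, functorial in $U$:
$$
\xymatrix{
\RG_\et(U_C,\Qp)\otimes_\Qp B_\dR\ar[r]^-\sim\ar[d]_{\Upsilon_U\otimes1}&\cB(U_K^\an)\ar[d]&\Omega^\bullet(U)\otimes_\OK B_\dR\ar[l]_-\sim\ar[d]\\
\RG_\et(\widehat U_C,\Qp)\otimes_\Qp B_\dR\ar[r]^-\alpha&\cB(\widehat U_K)&\Omega^\bullet(U)\cotimes B_\dR.\ar[l]_-\sim
}
$$
The top row is Proposition \ref{prop:open}, and the right vertical arrow is the completion map. Evaluate the diagram on $U_\bullet$ and totalize, using Convention \ref{conv:Tot} of Section \ref{ssec:conventions}. Let $N$ be the total complex of the first quadrant double complex $\Omega^\bullet(U_\bullet)$. It has torsion-free terms and computes $\RG_\dR(\X/\OK)$. The top row gives the equality of dimensions. The diagram also shows that $H^i(\Upsilon_\X)$ is injective as soon as
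$$
c\colon H^i(N)\otimes_\OK B_\dR\longrightarrow H^i(N\cotimes B_\dR)
$$
is injective, where $-\cotimes B_\dR$ is applied termwise.

We claim that every linear form $\lambda\colon H^i(N)\to\OK$ is induced by a chain map $N\to\OK[-i]$. View $\lambda$ as a form on the module of cocycles $Z^i$; we need to extend it to $N^i$. Put $J=K/\OK$. Since $\OK$ is complete, $\Hom(J,J)=\OK$, and so $\Hom(-,\OK)=\Hom(-\otimes J,J)$. The module $N^i/Z^i\subset N^{i+1}$ is torsion-free, so $Z^i\otimes J\to N^i\otimes J$ is injective. As $J$ is an injective $\OK$-module, the extension exists.

Applying $-\cotimes B_\dR$ to this chain map, we see that $\lambda\otimes1\colon H^i(N)\otimes_\OK B_\dR\to B_\dR$ factors through $c$. If $H^i(N)$ is finitely generated, the maps $\lambda\otimes1$ have zero common kernel. Hence $c$ is injective.
\end{proof}

\section{A finite model for complete complexes}\label{sec:model}
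In this section $(R,\fm)$ is either $W$ or $\fS$. We call an $R$-algebra $A$ \emph{good} if it is $\fm A$-adically complete and separated, and its $\fm A$-adic topology can be defined by an ideal generated by a regular sequence. For $N\in\mathcal D(R)$ we denote by $N\cotimes_RA$ the derived $\fm$-completion of $N\otimes^{\mathbb L}_RA$.

\begin{lem}\label{lem:model}
Let $N\in\mathcal D(R)$ be derived $\fm$-complete. Suppose that $H^i(N\otimes^{\mathbb L}_Rk)$ is zero for $i<0$ and finite-dimensional for $i\le d$. Then there are a bounded complex $L$ of finite free $R$-modules and a map $N\to L$ which induces isomorphisms
$$
H^i(N\cotimes_RA)\xrightarrow{\ \sim\ }H^i(L\otimes_RA)
$$
for all $i\le d$ and all good $R$-algebras $A$.
\end{lem}
\begin{proof}
Represent $N$ by a K-flat complex $(F,\partial)$ of free $R$-modules. Let $A$ be good, with topology defined by a regular sequence $f_1,\dots,f_r$. The Koszul complex on $f_1^n,\dots,f_r^n$ resolves $A/(f_1^n,\dots,f_r^n)$. Hence $N\cotimes_RA$ is represented by the termwise completion $\widehat F_A$ of $F\otimes_RA$.

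We first pass to a minimal complex. Put $\overline F=F/\fm F$. Choose elements $(q_a)_{a\in I_i}$ of $F^i$ lifting a basis of $\overline F{}^i/\ker\overline\partial$. Choose also elements $(h_s)_{s\in\Sigma_i}$ of $F^i$ lifting cocycles whose classes form a basis of $H^i(\overline F)$. Then
$$
q_a\ \ (a\in I_i),\qquad\partial q_a\ \ (a\in I_{i-1}),\qquad h_s\ \ (s\in\Sigma_i)
$$
reduce to a basis of $\overline F{}^i$. So they form a basis of the free $R/\fm^n$-module $F^i/\fm^nF^i$ for every $n$, and therefore a topological basis of $\widehat F^i_A$. The closed span of all the $q_a$ and $\partial q_a$ is a contractible subcomplex of $\widehat F_A$. The quotient $P_A$ thus represents $N\cotimes_RA$, naturally in $A$, and
$$
P_A^i=\widehat\bigoplus_{s\in\Sigma_i}A\ \subset\ \prod_{s\in\Sigma_i}A.
$$
By assumption $\Sigma_i$ is empty for $i<0$ and finite for $i\le d$. In particular, $P_A^i=P_R^i\otimes_RA$ for $i\le d$.

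The coordinates of $\partial\colon P_R^d\to P_R^{d+1}$ are linear forms $\ell_s$, $s\in\Sigma_{d+1}$, on the finite free module $P^d_R$. Since $R$ is Noetherian, there is a finite subset $\Sigma'\subset\Sigma_{d+1}$ such that every $\ell_s$ is an $R$-linear combination of the forms indexed by $\Sigma'$. Define
$$
L\coloneqq\bigl[P_R^0\to\dots\to P_R^d\xrightarrow{(\ell_s)_{s\in\Sigma'}}R^{\Sigma'}\bigr],
$$
and let $N\simeq P_R\to L$ be the projection. The map $P_A\to L\otimes_RA$ is an isomorphism on terms of degree $\le d$. Both complexes have the same cocycles in degree $d$, namely
$$
\bigcap_{s\in\Sigma_{d+1}}\ker(\ell_s\otimes1)=\bigcap_{s\in\Sigma'}\ker(\ell_s\otimes1)\ \subset\ P_R^d\otimes_RA.
$$
This proves the lemma.
\end{proof}

\begin{cor}\label{cor:flat}
Let $N$ be as in Lemma \ref{lem:model}, let $A$ be good, and let $i\le d$. Then $H^i(N)$ is finitely generated. The natural map $H^i(N)\otimes_RA\to H^i(N\cotimes_RA)$ is an isomorphism if $A$ is flat over $R$. It is an isomorphism after inverting $p$ if $A[\frac1p]$ is flat over $R$.
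\end{cor}
\begin{proof}
The lemma, applied to the good algebras $R$ and $A$, lets us replace $N$ by $L$. For $L$ the assertions are clear.
\end{proof}

\section{Prismatic cohomology up to degree $d$}\label{sec:prisms}
In this section we compare the \'etale cohomology of $\widehat\X_C$ with prismatic and crystalline cohomology. Only a finiteness condition on the special fiber is needed for this.

\subsection{Recollections}
\begin{construction}
By an \emph{$\OK$-prism} we mean a bounded prism $(A,I)$ with a ring map $\OK\to A/I$. For such a prism put
$$
\Prism_A\coloneqq\Tot\RG_\Prism\bigl((U_\bullet\otimes_\OK A/I)^\wedge_p/A\bigr).
$$
This is a derived $(p,I)$-complete complex with a semilinear Frobenius $\phi$, and it is functorial in the $\OK$-prism $A$. The basic examples are $(\fS,(E))$, $(\Ainf,(E))$ and $(W,(p))$, the last one via $\OK\to k$. There are maps of $\OK$-prisms $W\leftarrow\fS\to\Ainf$, where the left one sends $u$ to $0$. By definition $\Prism_\fS=\RG_\Prism(\X/\fS)$. The group $G_K$ acts on the $\OK$-prism $\Ainf$, and hence semilinearly on $\Prism_\Ainf$ and on
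$$
\cE\coloneqq R\varprojlim_m\,(\Prism_\Ainf/p^m)[\tfrac1E].
$$
Since $(\Ainf/p^m)[\frac1E]=W_m(C^\flat)$, this is a complex of $W(C^\flat)$-modules.
\end{construction}

\begin{lem}\label{lem:prismatic}
Let $R$ be $\fS$ or $W$.
\begin{enumerate}[label=(\arabic*)]
\item For any map of $\OK$-prisms $R\to A$ one has $\Prism_R\cotimes_RA\simeq\Prism_A$.
\item The Frobenius $\phi^*\Prism_R\to\Prism_R$ becomes an equivalence after inverting $E$ if $R=\fS$, and after inverting $p$ if $R=W$.
\item One has $(\phi^*\Prism_\fS)/E\simeq\RG_\dR(\X/\OK)^\wedge_p$, and $\phi$-equivariantly $\phi^*\Prism_W\simeq\RG_\crys(\X_k/W)$.
\item There is a $G_K$-equivariant equivalence $\RG_\et(\widehat\X_C,\Zp)\simeq\fib(\phi-1\colon\cE\to\cE)$.
\end{enumerate}
\end{lem}
\begin{proof}
With a smooth affine scheme in place of $\X$, these are the functorial comparisons of \cite[Theorem 1.8]{BS}. It remains to commute the operations involved with $\Tot$. This is automatic for cones, limits and completions. It holds for $\phi^*$ because $\phi\colon R\to R$ is finite free, and for localizations by Convention \ref{conv:Tot}. This gives (2), (3) and (4).

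In (1) both sides are derived $\fm$-complete, so we may check the claim after applying $-\otimes^{\mathbb L}_Rk$. That functor commutes with $\Tot$ and lowers degrees by at most $2$, since $k$ is resolved by a Koszul complex. The base change then becomes the tensor product over $k$ with the bounded complex of vector spaces $A\otimes^{\mathbb L}_Rk$, and Convention \ref{conv:Tot} applies again.
\end{proof}

A \emph{Breuil--Kisin module} is a finitely generated $\fS$-module $M$ with an isomorphism $\phi^*M[\frac1E]\simeq M[\frac1E]$. We need the following standard facts about them.\footnote{In \cite{BMS} the embedding $\fS\to\Ainf$ is ours composed with $\phi$. Applying the automorphism $\phi^{-1}$ of $W(C^\flat)$ gives the statements as written here. In fact it gives (2) with $\mu$ replaced by its divisor $\phi^{-1}(\mu)$.}

\begin{thm}[Kisin, Bhatt--Morrow--Scholze]\label{thm:BK}\leavevmode
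\begin{enumerate}[label=(\arabic*)]
\item The map $\fS\to\Ainf$ is flat \cite[Lemma 4.30]{BMS}.
\item For a Breuil--Kisin module $M$, the $\Zp$-module $T(M)\coloneqq(M\otimes_\fS W(C^\flat))^{\phi=1}$ is finitely generated. One has $T(M)\otimes_\Zp W(C^\flat)=M\otimes_\fS W(C^\flat)$, and inside this module
$$
T(M)\otimes_\Zp\Ainf[\tfrac1\mu]=M\otimes_\fS\Ainf[\tfrac1\mu]
$$
\cite[Lemma 4.26, Proposition 4.32]{BMS}.
\item For a $G_K$-stable lattice $T$ in a crystalline representation, $\BK(T)$ is the unique finite free Breuil--Kisin module $M$ admitting a $(\phi,G_\infty)$-equivariant isomorphism $M\otimes_\fS W(C^\flat)\simeq T\otimes_\Zp W(C^\flat)$ \cite{Kis}, \cite[Theorem 4.4]{BMS}.
\end{enumerate}
\end{thm}

\begin{notation}\label{not:M}
For the rest of this section we assume that \emph{$\X_k$ is $d$-de Rham-proper over $k$}. We fix $i\le d$ and put
$$
M=H^i(\Prism_\fS),\qquad\Minf=H^i(\Prism_\Ainf),\qquad M_0=H^i(\Prism_W),\qquad T=H^i_\et(\widehat\X_C,\Zp).
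$$
By Lemma \ref{lem:prismatic}(3), both $\Prism_\fS\otimes^{\mathbb L}_\fS k$ and $\Prism_W\otimes^{\mathbb L}_Wk$ agree with $\RG_\dR(\X_k/k)$ up to a Frobenius twist. So Section \ref{sec:model} applies to $\Prism_\fS$ and $\Prism_W$. In particular $M$ and $M_0$ are finitely generated, and $M$ is a Breuil--Kisin module by Lemma \ref{lem:prismatic}(2).
\end{notation}

\subsection{The \'etale comparison}
\begin{prop}\label{prop:etale}
One has $\Minf=M\otimes_\fS\Ainf$ and $T=T(M)$. The resulting identification
\begin{equation}\label{eq:etale}
T\otimes_\Zp W(C^\flat)=\Minf\otimes_\Ainf W(C^\flat)
\end{equation}
is $(\phi,G_K)$-equivariant. In particular, $\rk_\Zp T=\rk_\fS M$.
\end{prop}
\begin{proof}
The $\fS$-algebra $\Ainf$ is flat, and it is good via the sequence $(p,u)$. So the first equality follows from Lemma \ref{lem:prismatic}(1) and Corollary \ref{cor:flat}.

Let $\Prism_\fS\to L$ be given by Lemma \ref{lem:model}. Each $\Ainf/p^m$ is good via the sequence $(u)$. Hence the maps $\Prism_\Ainf/p^m\to L\otimes_\fS\Ainf/p^m$ are equivalences on $\tau^{\le d}$. This property survives inverting $E$ and taking $R\varprojlim_m$, as both operations are left $t$-exact. Moreover, $W(C^\flat)$ is flat over $\fS$, being torsion-free over the discrete valuation ring $\fS_{(p)}$. It follows that the natural maps
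$$
H^j(\Prism_\fS)\otimes_\fS W(C^\flat)\longrightarrow H^j(\cE)\longrightarrow H^j(L\otimes_\fS W(C^\flat))
$$
are isomorphisms for $j\le d$.

Since $C^\flat$ is algebraically closed, $\phi-1$ is surjective on $W(C^\flat)$. By Theorem \ref{thm:BK}(2) it is then surjective on $H^j(\cE)$ for all $j\le d$. The long exact sequence of Lemma \ref{lem:prismatic}(4) now gives $T=H^i(\cE)^{\phi=1}=T(M)$. Finally, both sides of \eqref{eq:etale} are identified with $H^i(\cE)$ through the maps $T\to H^i(\cE)\leftarrow\Minf$, and these commute with $\phi$ and $G_K$.
\end{proof}

\subsection{The crystalline comparison}
\begin{prop}\label{prop:crys}
There is a $(\phi,G_K)$-equivariant isomorphism
$$
T\otimes_\Zp B_\crys\simeq H^i_\crys(\X_k/W)\otimes_WB_\crys.
$$
In particular, $\rk_\Zp T=\rk_WM_0$.
\end{prop}
\begin{proof}
The element $E$ has divided powers in $A_\crys$ and is congruent to $u^e$ modulo $p$. Hence $u^{ep}\in pA_\crys$. Choose $n$ with $p^n\ge ep$, and consider the $(\phi,G_K)$-equivariant injection
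$$
\psi\colon\Ainf\xrightarrow{\ \phi^n\ }\Ainf\subset A_\crys.
$$
Then $\psi(u)\in pA_\crys$, so $\psi$ is a map of prisms $(\Ainf,(E))\to(A_\crys,(p))$. We use it to make $A_\crys$ an $\OK$-prism. The structure map $\OK=W[\pi]\to A_\crys/p$ kills $\pi$, and therefore the restriction $\psi|_W\colon W\to A_\crys$ is a map of $\OK$-prisms as well. We obtain a $G_K$-equivariant diagram of $\OK$-prisms $\Ainf\to A_\crys\leftarrow W$, with the trivial action on $W$. By functoriality it gives $(\phi,G_K)$-equivariant maps
\begin{equation}\label{eq:roof}
\Minf\otimes_{\Ainf,\psi}B^+_\crys\longrightarrow H^i(\Prism_{A_\crys})[\tfrac1p]\longleftarrow M_0\otimes_{W,\psi}B^+_\crys.
\end{equation}

Both maps are isomorphisms. Indeed, the left term is $M\otimes_{\fS,\psi}B^+_\crys$ by Proposition \ref{prop:etale}. Let $R$ be $\fS$ or $W$, acting on $A_\crys$ through $\psi$. Then $\fm A_\crys=pA_\crys$, so $A_\crys$ is good. The principal ideal domain $R[\frac1p]$ injects into the domain $B^+_\crys$, so $B^+_\crys$ is flat over $R$. Now Lemma \ref{lem:prismatic}(1) and Corollary \ref{cor:flat} apply.

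It remains to identify the outer terms of \eqref{eq:roof}. The right one is $(\phi^n)^*M_0\otimes_WB^+_\crys$. By Lemma \ref{lem:prismatic}(2) and (3), Frobenius gives isomorphisms of $\phi$-modules
$$
(\phi^n)^*M_0[\tfrac1p]\simeq\dots\simeq\phi^*M_0[\tfrac1p]\simeq H^i_\crys(\X_k/W)[\tfrac1p].
$$
For the left one, let $\Lambda\subset W(C^\flat)[\frac1p]$ be obtained from $\Ainf$ by inverting $p$ and all $\phi^j(\mu)$, $j\ge0$. This subring is stable under $\phi$, and also under $G_K$, which preserves the ideal $\mu\Ainf$. By Theorem \ref{thm:BK}(2), the equivariant identification \eqref{eq:etale}, with $p$ inverted, restricts to an identification of free $\Lambda$-modules
$$
T\otimes_\Zp\Lambda=\Minf\otimes_\Ainf\Lambda.
$$
All $\phi^j(\mu)$ are units in $B_\crys$, so $\psi$ extends to an equivariant map $\Lambda\to B_\crys$. Base change along it gives $T\otimes_\Zp B_\crys\simeq\Minf\otimes_{\Ainf,\psi}B_\crys$. Together with \eqref{eq:roof} this proves the proposition.
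\end{proof}

\begin{rem}
In \cite{KP3} the crystalline comparison is proved under the stronger assumption that $\X$ is $(d+1)$-de Rham-proper over $\OK$, and its proof uses part (1) of Theorem \ref{thm:main}. Here it is independent of Section \ref{sec:injectivity}.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=\RG_\dR(\X/\OK)$. Since $\RG_\dR(\X_k/k)\simeq N/\pi$, the special fiber is $d$-de Rham-proper, and Section \ref{sec:prisms} applies. For $i\le d$ we use Notation \ref{not:M}.

(1) By Proposition \ref{prop:injective}, $H^i(\Upsilon_\X)$ is injective for $i\le d+1$. Let $i\le d$. The complex $\tau^{\le d+1}N$ has finitely generated cohomology, so it is derived $p$-complete. The derived $p$-completion of $\tau^{\ge d+2}N$ lies in degrees $\ge d+1$. Hence $H^i(N^\wedge_p)=H^i(N)$, and Lemma \ref{lem:prismatic}(3) gives an embedding $(\phi^*M)/E\hookrightarrow H^i(N)$. Therefore
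$$
\dim_\Qp H^i_\et(\widehat\X_C,\Qp)=\rk_\fS M=\rk_\fS\phi^*M\le\rk_\OK(\phi^*M)/E\le\rk_\OK H^i(N)=\dim_\Qp H^i_\et(\X_C,\Qp).
$$
The outer equalities are Propositions \ref{prop:etale} and \ref{prop:injective}, and the first inequality is Nakayama's lemma at the prime $(E)$. All these numbers are finite, so the injection $H^i(\Upsilon_\X)$ is bijective.

(2) The isomorphism follows from (1) and Proposition \ref{prop:crys}. Taking $G_K$-invariants identifies $D_\crys(H^i_\et(\X_C,\Qp))$ with $H^i_\crys(\X_k/W)[\frac1p]$. The dimension of this space is $\rk_\Zp T=\dim_\Qp H^i_\et(\X_C,\Qp)$, so the representation is crystalline.

(3) By Propositions \ref{prop:etale} and \ref{prop:crys}, the modules $M$, $T$ and $M_0$ have the same rank $r$. The module $\phi^*M_0=H^i_\crys(\X_k/W)$ is torsion-free by assumption, so $M_0\simeq W^r$. Lemma \ref{lem:prismatic}(1) gives $\Prism_W\simeq\Prism_\fS/u$. Thus $M/uM$ embeds into $W^r$ and is generated by $r$ elements. By Nakayama's lemma there is a surjection $\fS^r\to M$. Its kernel is torsion-free of rank $0$, so $M$ is free.

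By Proposition \ref{prop:etale} we have $T\otimes_\Zp W(C^\flat)=M\otimes_\fS W(C^\flat)$. So $T$ is torsion-free, and by (1) and (2) it is a lattice in the crystalline representation $H^i_\et(\X_C,\Qp)$. The group $G_\infty$ fixes the map $\fS\to\Ainf$, and hence fixes the image of $M$ in $\Minf$. The last identification is therefore $(\phi,G_\infty)$-equivariant, and Theorem \ref{thm:BK}(3) gives $\BK(T)\simeq M=H^i_\Prism(\X/\fS)$.
\end{proof}

\end{document}
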